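\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\G}{\mathbb G}
\newcommand{\Oc}{\mathcal O}
\newcommand{\zero}{\mathsf 0}
\newcommand{\one}{\mathsf 1}
\newcommand{\num}[1]{\langle #1\rangle}
\newcommand{\Pt}{\mathbf P}
\newcommand{\NP}{\mathbf{NP}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\List}{List}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{clm}{Claim}

\begin{document}

\title{Optimal inapproximability of smallest non-linear tree grammar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a binary tree of size $n$, the smallest linear context-free tree grammar can be approximated within a factor $\Oc(\log n)$. It is shown that essentially no approximation is possible once parameters may be copied: for every $\varepsilon>0$ it is $\NP$-hard to distinguish binary trees that have a non-linear grammar of size $n^{\varepsilon}$ from those that need size $n^{1-\varepsilon}$. Both exponents are optimal. For every fixed number $k\geq 1$ of parameters, a constant ratio is impossible unless $\Pt=\NP$, and a ratio $2^{o(\sqrt{\log n})}$ is impossible unless $\NP$ has quasi-polynomial algorithms. For hyperedge replacement graph grammars with repeated attachments, the gap between $n^{\varepsilon}$ and $n^{1/2-\varepsilon}$ is $\NP$-hard, already on graphs of treewidth three. These results give negative answers to two questions of Je\.z and Lohrey.
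\end{abstract}

\maketitle

\section{Introduction}

A \emph{grammar-based compressor} describes its input by a grammar that generates this input and nothing else. Its quality is measured by the \emph{approximation ratio}: the worst-case quotient between the size of the produced grammar and the size $g$ of a smallest one, on inputs of size $n$. For strings, the ratio $\Oc(\log(n/g))$ is achieved by several efficient algorithms~\cite{Charikar,Jez,Rytter}, while a ratio below $8569/8568$ would imply $\Pt=\NP$~\cite{Charikar}; see~\cite{ShibataBannai} for a recent account of related measures.

Trees can be compressed in the same way by \emph{straight-line context-free tree grammars} (SLCF grammars)~\cite{BLM}, whose nonterminals take subtrees as parameters. Such a grammar is \emph{linear} if no rule uses a parameter twice. Je\.z and Lohrey~\cite{JL} proved that the ratio $\Oc(\log(n/g))$ carries over from strings to linear grammars for trees of bounded rank.

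Without linearity an SLCF grammar is a first-order functional program with no recursion and no conditionals. This is the natural model whenever a repeated template uses one of its arguments in several places, and it is exponentially more succinct: the rules $A_0(y)\to f(y,y)$ and $A_{i+1}(y)\to A_i(A_i(y))$ give $A_i$ a perfect binary tree of height $2^i$. Je\.z and Lohrey close their paper with a list of problems. The first is to find a compressor that makes use of non-linearity. The second is to obtain approximation guarantees for graph grammars, of which non-linear tree grammars can be regarded as a special case.

In this paper we show that the first problem has no solution, in the strongest possible sense. Let $g(T)$ be the size of a smallest SLCF grammar, linear or not, for the tree $T$.

\begin{theorem}\label{thm:main}
For every $0<\varepsilon<1/2$ it is $\NP$-hard to distinguish, given a tree $T$ of size $n$, between
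\[
g(T)\leq n^{\varepsilon}\qquad\text{and}\qquad g(T)\geq n^{1-\varepsilon}.
\]
This holds for perfect binary trees over one binary symbol and two constants.
\end{theorem}

Since $1\leq g(T)\leq n$, neither exponent can be improved. In the worst case, no efficient compressor beats by a factor $n^{\Omega(1)}$ the one that returns its input unchanged. Allowing a polynomial loss in the optimum does not help either. Applying Theorem~\ref{thm:main} with $\varepsilon/(C+2)$ in place of $\varepsilon$ gives:

\begin{corollary}\label{cor:occam}
Let $C\geq 1$ and $0<\varepsilon<1$. Unless $\Pt=\NP$, no polynomial-time algorithm returns for every binary tree $T$ of size $n$ an SLCF grammar of size $\Oc(g(T)^C\, n^{1-\varepsilon})$.
\end{corollary}

The small grammars in Theorem~\ref{thm:main} have many parameters. In the linear case the number of parameters hardly matters: for trees of bounded rank it can be reduced to one at the cost of a constant factor~\cite{LMS}. One may therefore hope to recover a logarithmic ratio by bounding it. This fails already for one parameter. Let $g_k(T)$ be the size of a smallest SLCF grammar for $T$ in which each nonterminal has at most $k$ parameters.

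\begin{theorem}\label{thm:bounded}
Fix $k\geq 1$. It is $\NP$-hard to approximate $g_k(T)$ within any constant factor. Moreover, there is $\gamma>0$ such that $g_k(T)$ cannot be approximated within $2^{\gamma\sqrt{\log n}}$ in polynomial time, unless $\NP\subseteq\mathbf{DTIME}(n^{\Oc(\log n)})$. Both statements hold for trees whose symbols have rank $\Oc(\sqrt{\log n})$.
\end{theorem}

For the second problem we use hyperedge replacement grammars in the general form of~\cite{BC}, in which a hyperedge may be attached to the same node several times. This is the form into which non-linear tree grammars translate.

\begin{theorem}\label{thm:graph}
For every $0<\varepsilon<1/4$ it is $\NP$-hard to distinguish labelled graphs with $n$ nodes that have a straight-line hyperedge replacement grammar of size at most $n^{\varepsilon}$ from those that need size at least $n^{1/2-\varepsilon}$. This holds for directed acyclic graphs of treewidth at most $3$ over a fixed set of labels.
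\end{theorem}

The idea behind Theorem~\ref{thm:main} is as follows. Think of a grammar as a device that reads a root-to-leaf path and outputs the label of the leaf. If the label depends on an early and a late part of the path, there are two ways to bring them together. The grammar can remember the early part in the name of the current nonterminal, which costs rules. Or it can pass down one parameter for each relevant value of the late part, which costs rank. We build a tree from a graph $G$ so that the early part names a vertex, the late part names cliques, and the label depends on which of the cliques contain the vertex. A colouring of $G$ yields a cheap mixture of the two ways: it suffices to remember the colour of the vertex, since a clique has at most one vertex of that colour. If $G$ has no large independent set, then forgetting even a little about the early part forces the parameters to distinguish a large share of the late parts. A disperser makes this trade-off sharp.

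\medskip
\paragraph{\bf Related work on grammar-based tree compression}
Every tree over a fixed alphabet has a linear grammar of size $\Oc(n/\log n)$, computable in linear time~\cite{GHJLN}. Grammars for unranked trees are treated in~\cite{GLMRS}, and algorithmic problems on trees given by non-linear grammars in~\cite{LMP}. Heuristics that compress a set of terms by extracting functions with repeated arguments are known as library learning~\cite{Stitch,Babble}, and higher-order programs are used for compression in~\cite{KMSY}. A heuristic for graph grammars is given in~\cite{MP}. We are not aware of an earlier bound on the approximability of non-linear tree grammars, apart from those inherited from strings and from the worst-case size of grammars.

\medskip
\paragraph{\bf Related hardness results}
Encoding colour classes as states is a classical idea. It is used for incompletely specified automata~\cite{Pfleeger}, for the smallest automaton consistent with a sample~\cite{PW,CLN}, and for communication protocols with few rounds~\cite{HIL}. The strong gaps of~\cite{PW,CLN} depend on the input being a \emph{partial} function; for a complete table the smallest automaton is computable in polynomial time. Our input is a complete table, and the freedom comes only from the choice between rules and parameters. Using dispersers to reach a gap $n^{1-\varepsilon}$ is an idea of Zuckerman, see~\cite{Zuckerman}.

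\medskip
\paragraph{\bf Computational model}
Input trees and graphs are given explicitly. All reductions are deterministic.

\section{Preliminaries}

\subsection{Trees}
Trees are finite, rooted, ordered and labelled by a ranked alphabet, and we write them as terms. The size $|t|$ is the number of nodes. \emph{Parameters} $y,y_1,y_2,\ldots$ are additional symbols of rank $0$, and $t[t_1,\ldots,t_k]$ results from $t$ by replacing all occurrences of each $y_i$ by $t_i$. If this tree has no parameters, it is an \emph{instance} of $t$.

In Sections~\ref{sec:reduction}, \ref{sec:lower} and~\ref{sec:graph} the alphabet consists of a binary symbol $f$ and constants $\zero,\one$. A \emph{position} in a tree over this alphabet is a bit string $u$ describing a path from the root, and $t|_u$ is the subtree at $u$. A tree is \emph{perfect} if all its leaves have the same depth. In a perfect tree, two subtrees have equal height if and only if their positions have equal length.

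\subsection{SLCF tree grammars}
An \emph{SLCF grammar} $\G$, or simply a grammar, has a finite, linearly ordered set of ranked nonterminals. Each nonterminal $A$ of rank $k$ has exactly one rule $A(y_1,\ldots,y_k)\to t$, where $t$ is a tree over terminal symbols, nonterminals smaller than $A$, and $y_1,\ldots,y_k$. A parameter may occur any number of times in $t$. Applying the rule replaces a subtree $A(t_1,\ldots,t_k)$ by $t[t_1,\ldots,t_k]$. Applying rules exhaustively to a tree $s$ gives a unique tree $\val(s)$ over terminals and parameters, the \emph{value} of $s$. We put $\val(A)=\val(A(y_1,\ldots,y_k))$, and use this notation also when $A$ is a terminal. The grammar generates $\val(S)$, where $S$ is a start nonterminal of rank $0$.

\subsection{Grammar size}
The size $|\G|$ is the total number of nodes in the right-hand sides, \emph{including} parameter nodes. For linear grammars one may leave the parameters out of the count, as they can be assumed to occur in a fixed order. For binary trees the result of~\cite{JL} holds under both conventions. For non-linear grammars they have to be counted, since a list of parameters carries information. Otherwise the rules
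\[
S\to B(\zero,\one),\qquad B(y_0,y_1)\to A(y_{b_1},\ldots,y_{b_{2^h}}),
\]
with $A$ generating a perfect tree with $2^h$ distinct parameters, would describe an arbitrary sequence of leaf labels $b_1,\ldots,b_{2^h}$ at cost $\Oc(h)$.

\subsection{Notational conventions}
We write $[k]=\{1,\ldots,k\}$. The expression $\mathbf 1(\varphi)$ is $1$ if $\varphi$ holds and $0$ otherwise. For a simple undirected graph $G$, $\chi(G)$ is its chromatic number and $\alpha(G)$ the size of a largest independent set.

\subsection{Colourings, cliques and dispersers}
We reduce from the following problem. Feige and Kilian~\cite{FK} proved its hardness under randomised reductions, and Zuckerman~\cite{Zuckerman} derandomised the proof.

\begin{fact}[\cite{FK,Zuckerman}]\label{fact:col}
For every $0<\eta<1/2$ it is $\NP$-hard to distinguish, given a graph $G$ with $N$ vertices, between $\chi(G)\leq N^\eta$ and $\alpha(G)\leq N^\eta$.
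\end{fact}

In the second case all large vertex sets are rich in cliques, by the usual Ramsey argument.

\begin{lemma}\label{lem:cliques}
Let $\alpha\geq\alpha(G)$ and let $W$ be a set of at least $(4\alpha)^c$ vertices of $G$. Then at least $(|W|/(4\alpha)^c)^c$ tuples in $W^c$ consist of pairwise adjacent vertices.
\end{lemma}

\begin{proof}
Let $U$ be a set of at least $4\alpha$ vertices. At least half of them have $|U|/(4\alpha)$ or more neighbours in $U$. Otherwise a greedy choice among the remaining ones would give an independent set of size larger than
\[
\frac{|U|/2}{|U|/(4\alpha)+1}\geq\alpha .
\]
Start with $U=W$ and repeat $c$ times: choose such a vertex and replace $U$ by its neighbourhood in $U$. In step $i=0,\ldots,c-1$ we have $|U|\geq|W|/(4\alpha)^i\geq4\alpha$, so there are at least $|U|/2\geq|W|/(4\alpha)^c$ choices.
\end{proof}

We also need a disperser of constant degree. It follows from known constructions of condensers~\cite{BKSSW,RazExt,Zuckerman}; the short derivation is given in the appendix.

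\begin{lemma}\label{lem:disperser}
For every $0<\delta<1$ and every sufficiently large integer $c$ there is a power of two $D$ with the following property. For all sufficiently large $m$, with $V=\{0,1\}^m$ and $N=2^m$, one can compute in time polynomial in $N$ maps $w_1,\ldots,w_D\colon V^c\to V$ such that:
\begin{enumerate}[\upshape({D}1)]
\item the map $a\mapsto(w_1(a),\ldots,w_D(a))$ is injective;
\item for every $Q\subseteq V^c$ with $|Q|\geq N^{\delta c}$ there is $j\in[D]$ with $|w_j(Q)|\geq N^{1-\delta}$.
\end{enumerate}
\end{lemma}

\section{Reduction}\label{sec:reduction}

Fix $\varepsilon$. We choose constants in the following order: $\delta=\varepsilon/8$; an integer $c\geq1/\delta$ and a number $D$ as in Lemma~\ref{lem:disperser}; a power of two $L\geq1/\delta$; and
\[
\eta=\min\Bigl\{\frac1{LD},\ \frac{\delta}{2c}\Bigr\}.
\]
Take an instance of the problem from Fact~\ref{fact:col}. By duplicating some vertices once we make their number a power of two. This keeps the chromatic number and at most doubles the independence number. So we have a graph $G$ on $V=\{0,1\}^m$, with $N=2^m$, such that
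\[
\chi(G)\leq N^\eta\qquad\text{or}\qquad\alpha(G)\leq2N^\eta .
\]
Small instances can be solved directly, so we assume throughout that $N$ is large compared with all the constants.

\subsection{The tree}
A \emph{block} is an element of $V^c=\{0,1\}^{cm}$. A block $a$ plays two roles. It names the vertices $w_1(a),\ldots,w_D(a)$. It also names a clique $K(a)$: this is the set of its $c$ components if they are pairwise adjacent in $G$, and the empty set otherwise. A \emph{query} is a triple $(i,j,z)\in[L]\times[D]\times V$, identified with a bit string of length $\log_2(LD)+m$.

The tree $T$ is the perfect binary tree of height $h=Lcm+\log_2(LD)+m$ with the following leaf labels. The position of a leaf consists of $L$ blocks $a_1\cdots a_L$ followed by a query $(i,j,z)$. Its label is
\begin{equation}\label{eq:label}
\Bigl(\mathbf 1(w=z)+\sum_{p=i+1}^{L}\mathbf 1(w\in K(a_p))\Bigr)\bmod 2,
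\qquad\text{where }w=w_j(a_i).
\end{equation}
The \emph{complete blocks} of a position of length $d\leq Lcm$ are its first $\lfloor d/(cm)\rfloor$ blocks.

\begin{lemma}\label{lem:identify}
If $u$ and $u'$ are positions of length at most $Lcm$ and $T|_u=T|_{u'}$, then $u$ and $u'$ have the same length and the same complete blocks.
\end{lemma}

\begin{proof}
The lengths agree since $T$ is perfect. Extend both positions by the same string to length $Lcm$, and let $i$ be the index of a complete block of $u$. For fixed $j$, the expression~\eqref{eq:label} takes one value for $z=w_j(a_i)$ and the other value for all $N-1\geq2$ remaining vertices $z$. So the subtree determines $w_j(a_i)$ for every $j$, and by~(D1) it determines $a_i$.
\end{proof}

\subsection{From a colouring to a grammar}

\begin{lemma}\label{lem:upper}
If $\chi(G)\leq N^\eta$, then $T$ has a grammar of size $\Oc(N^{c+L+1})$. In this grammar every right-hand side has the root $f$, and every child of a nonterminal is a parameter or a constant.
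\end{lemma}

\begin{proof}
Let $\col\colon V\to[q]$ be a proper colouring with $q\leq N^\eta$, and let $V_\bot=V\cup\{\bot\}$. For a block $a$ and a colour $x$, let $\pi_x(a)$ be the unique vertex of colour $x$ in $K(a)$, or $\bot$ if there is none. Then for every vertex $w$,
\begin{equation}\label{eq:colour}
w\in K(a)\iff w=\pi_{\col(w)}(a).
\end{equation}
For a word $X$ over $V_\bot$ let $\#_w(X)$ be the number of occurrences of $w$ in $X$.

For every $0\leq\ell\leq L$ and every map $\Gamma\colon[\ell]\times[D]\to[q]$ there is a nonterminal $A_{\ell,\Gamma}$. Its parameters are $y_{i,j,X}$ for $i\in[\ell]$, $j\in[D]$ and $X\in V_\bot^{L-\ell+1}$. The only nonterminal with $\ell=0$ has rank $0$ and is the start nonterminal. The rules are as follows.
\begin{itemize}
\item The right-hand side for $A_{L,\Gamma}$ is a perfect binary tree with one leaf for each query. The leaf $(i,j,z)$ is labelled with $y_{i,j,z}$.
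\item For $\ell<L$, the right-hand side for $A_{\ell,\Gamma}$ is obtained from a perfect binary tree with one leaf for each block. The leaf $a$ is replaced by the nonterminal $A_{\ell+1,\Gamma'}$, where $\Gamma'$ extends $\Gamma$ by $\Gamma'(\ell+1,j)=\col(w_j(a))$. Its argument with index $(i,j,X)$, where $X\in V_\bot^{L-\ell}$, is
\[
\begin{cases}
\text{the parameter }y_{i,\,j,\,\pi_{\Gamma(i,j)}(a)X}&\text{if }i\leq\ell,\\
\text{the constant }\#_{w_j(a)}(X)\bmod2&\text{if }i=\ell+1.
\end{cases}
\]
\end{itemize}
For a position $u=a_1\cdots a_\ell$ define $\Gamma_u(i,j)=\col(w_j(a_i))$ and a tuple of constants $\sigma_u$ by
\[
\sigma_u(i,j,X)=\Bigl(\#_{w}(X)+\sum_{p=i+1}^{\ell}\mathbf 1(w\in K(a_p))\Bigr)\bmod2,
\qquad\text{where }w=w_j(a_i).
\]
We show $\val(A_{\ell,\Gamma_u})[\sigma_u]=T|_u$ by downward induction on $\ell$. For $\ell=L$ this is~\eqref{eq:label}. For $\ell<L$ and $i\leq\ell$, the equivalence~\eqref{eq:colour} gives
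\[
\sigma_u\bigl(i,j,\pi_{\Gamma_u(i,j)}(a)X\bigr)=\sigma_{ua}(i,j,X),
\]
and the constants supplied for $i=\ell+1$ are $\sigma_{ua}(\ell+1,j,X)$. So after substituting $\sigma_u$, the rule has at position $a$ the nonterminal $A_{\ell+1,\Gamma_{ua}}$ with the arguments $\sigma_{ua}$. By induction this generates $T|_{ua}$, as required.

There are at most $(L+1)q^{LD}\leq(L+1)N$ nonterminals, each of rank at most $LD(N+1)^L$. Thus every right-hand side has size $\Oc(N^{c+L})$.
\end{proof}

\subsection{Size and running time}
The size of $T$ is $n=2LD\,N^{cL+1}-1$. As $\delta cL\geq2$, for large $N$ we have
\begin{equation}\label{eq:n}
N^{cL}\leq n\leq N^{(1+\delta)cL}.
\end{equation}
Each leaf label is computable in polynomial time, and so is $T$.

\section{Size of the grammar: lower bound}\label{sec:lower}

In this section we assume $\alpha(G)\leq2N^\eta$, fix an arbitrary grammar $\G$ for $T$, and prove that it is large. Nothing is assumed about the way in which the rules of $\G$ are aligned with the blocks.

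The plan is as follows. We first expand all nonterminals that are used with few different arguments, which loses only a factor of roughly $n^\delta$. Each remaining nonterminal is used at many places of $T$, and so it has to work for a large set $W$ of vertices $w$ in~\eqref{eq:label}. We then walk down $T$, always choosing the next clique inside the set $W$ of the nonterminal that generates the current position. There are almost $n$ such walks, and only few of them can end in the same parameter of the same call.

\subsection{Normal form}
If $y_i$ does not occur in $\val(A)$, we remove this parameter from $A$, together with the $i$-th argument of every occurrence of $A$. We do this simultaneously for all such $A$ and $i$. No removed parameter survives in a right-hand side, since a surviving occurrence would also appear in the value. The generated tree stays the same and the size does not grow. So we assume that \emph{every parameter of $A$ occurs in $\val(A)$}.

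Consider a tree derived from $S$, and a node of it with a terminal or nonterminal label $A$. The \emph{signature} of the node is $(A;t_1,\ldots,t_k)$, where $t_i$ is the value of the subtree at its $i$-th child. The \emph{value} of this signature is $\val(A)[t_1,\ldots,t_k]$. Applying a rule at another node does not change the signature, and copies of the node inherit it. A \emph{call} is a signature with a nonterminal label that arises in this way. The normal form has two consequences:
\begin{itemize}
\item the value of every call is a subtree of $T$;
\item different calls with the same label have different values.
\end{itemize}

\subsection{Rare and frequent calls}
The \emph{type} of a call is the pair consisting of its label and the height of its value. Put
\[
\mu=N^{c+\delta cL}.
\]
A type is \emph{frequent} if more than $\mu$ calls have this type. A call is frequent if its type is, and \emph{rare} otherwise. The only call with label $S$ is rare.

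A \emph{port} of a signature $(A;t_1,\ldots,t_k)$ is a pair consisting of this signature and one of the symbols $y_1,\ldots,y_k,\zero,\one$.

\begin{lemma}\label{lem:expand}
There is a tree $Z$ derived from $S$ such that the signature of each nonterminal node of $Z$ is a frequent call, and the signatures of all nodes of $Z$ have at most $3(h+1)\mu|\G|$ different ports.
\end{lemma}

\begin{proof}
Starting from $S$, apply rules at nodes with rare calls until there are none. This terminates if we treat the nonterminals in decreasing order and, for each of them, the nodes from bottom to top. Let $Z$ be the result.

Every node of $Z$ is a copy of a node $\nu$ of a right-hand side that was inserted for some rare call. Its signature is determined by $\nu$ and that call. There are $h+1$ possible heights, so each nonterminal has at most $(h+1)\mu$ rare calls. A node with $k$ children contributes $k+2$ ports, and the sum of these numbers over a right-hand side $t$ is at most $3|t|$.
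\end{proof}

The next lemma says that a frequent type has forgotten one of the vertices named above it.

\begin{lemma}\label{lem:forget}
Let $(A,h-d)$ be a frequent type with $d\leq Lcm$, and let $\ell=\lfloor d/(cm)\rfloor$. There are $i\in[\ell]$, $j\in[D]$ and $W\subseteq V$ with $|W|\geq N^{1-\delta}$ such that the following holds. For every $w\in W$ there is a position $\rho$ of length $d$ such that $T|_\rho$ is an instance of $\val(A)$ and the $i$-th block of $\rho$ is mapped to $w$ by $w_j$.
\end{lemma}

\begin{proof}
For each call of this type choose a position at which its value occurs in $T$. This gives more than $\mu$ different positions of length $d$. Each consists of $\ell$ blocks and fewer than $cm$ further bits. If for every $i\in[\ell]$ their $i$-th blocks took at most $N^{\delta c}$ values, there would be at most $N^{\delta c\ell}N^c\leq\mu$ of them. So for some $i$ the set $Q$ of their $i$-th blocks has size at least $N^{\delta c}$. Take $j$ from~(D2) and put $W=w_j(Q)$.
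\end{proof}

For every such type we fix one triple $(i,j,W)$.

\subsection{Hard positions}
Each position $u$ of $T$ is generated by some node of $Z$, which we call its \emph{owner}. To find it, start at the root of $Z$ with the empty position $r$. The invariant is that $r$ is a prefix of $u$ and that the current node has the value $T|_r$. Let $A$ be the label of the current node. If $u$ has a prefix $rv$ such that $\val(A)$ has a parameter $y_p$ at position $v$, move to the $p$-th child and replace $r$ by $rv$. Otherwise stop. The final node is the owner of $u$, and the final $r$ is the \emph{entry} of $u$. Two properties are immediate.
\begin{enumerate}[({O}1)]
\item If $u=rv$ has the entry $r$ and its owner has the label $A$, then $\val(A)$ has a terminal at position $v$.
\item All prefixes of $u$ that extend $r$ have the same owner and the same entry as $u$.
\end{enumerate}
For a position $u$ of length at most $Lcm$ we define a set $W(u)$. If the owner of $u$ is a nonterminal node, $W(u)$ is the set fixed for the type of its call. Otherwise $W(u)=V$.

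A position $a_1\cdots a_L$ consisting of $L$ blocks is \emph{hard} if the cliques $K(a_1),\ldots,K(a_L)$ are non-empty and pairwise disjoint, and
\begin{equation}\label{eq:hard}
K(a_p)\subseteq W(a_1\cdots a_{p-1})\qquad\text{for all }p\in[L].
\end{equation}

\begin{lemma}\label{lem:many}
There are at least $N^{(1-3\delta)cL}$ hard positions.
\end{lemma}

\begin{proof}
Choose the blocks one after another. At each step at least $N^{1-\delta}-cL$ vertices are available. For $\alpha=2N^\eta$ we have $(4\alpha)^c\leq8^cN^{\delta/2}\leq N^\delta$. So by Lemma~\ref{lem:cliques} the number of choices for the next block is at least
$((N^{1-\delta}-cL)/N^\delta)^c\geq N^{(1-3\delta)c}$.
\end{proof}

\subsection{Charging hard positions to ports}
Fix a vertex $z_0$. We assign to each hard position $u$ a port of the signature of its owner. Write $u=rv$, where $r$ is the entry. If the owner is a terminal node, we take the port with the symbol $\zero$. Otherwise let $A$ be its label and let $(i,j,W)$ be the triple fixed for the type of its call. In $\val(A)$ follow the path $v$ and then the query $(i,j,z_0)$, until a leaf of $\val(A)$ is reached. This happens at the latest at the end of the query, because $T|_r$ is an instance of $\val(A)$. We take the port given by the label of this leaf.

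\begin{lemma}\label{lem:charge}
Each port is assigned to at most $N^c(cL)^{cL}$ hard positions.
\end{lemma}

\begin{proof}
Fix a port and consider the hard positions to which it is assigned. For each of them, the subtree of $T$ at the entry is the value of the signature of the port. By Lemma~\ref{lem:identify} all the entries have the same length $d$ and the same $\ell=\lfloor d/(cm)\rfloor$ complete blocks. If $\ell=L$, there is only one such hard position. This covers terminal owners, for which the entry of $u$ is $u$ itself.

So let $\ell<L$, let $A$ be the nonterminal in the signature, and let $(i,j,W)$ be the triple fixed for $(A,h-d)$. Split the positions into at most $N^c$ groups according to their block number $\ell+1$. Let
\[
u=a_1\cdots a_L=rv\qquad\text{and}\qquad u'=a'_1\cdots a'_L=rv'
\]
be in the same group. They agree in the first $\ell+1$ blocks, so they have the same entry $r$.

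\begin{clm}\label{clm:same}
If $\rho$ has length $d$ and $T|_\rho$ is an instance of $\val(A)$, then the leaves $\rho v(i,j,z_0)$ and $\rho v'(i,j,z_0)$ of $T$ have the same label.
\end{clm}

This is clear if the symbol of the port is a constant. Suppose it is a parameter $y$. By~(O1), $y$ occurs in $\val(A)$ at positions $vx$ and $v'x'$, where $x$ and $x'$ are prefixes of the query. Hence $T|_{\rho vx}=T|_{\rho v'x'}$. As $T$ is perfect and $|v|=|v'|$, we get $|x|=|x'|$, that is, $x=x'$. Following the rest of the query in these two equal subtrees proves the claim.

\smallskip
Now let $w\in W$ and take $\rho$ for $w$ from Lemma~\ref{lem:forget}. The positions $\rho v$ and $\rho v'$ agree in their first $\ell+1$ blocks, and their $i$-th block is mapped to $w$ by $w_j$. Their remaining blocks are those of $u$ and $u'$, respectively. Claim~\ref{clm:same} and~\eqref{eq:label} therefore give
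\begin{equation}\label{eq:parity}
\sum_{p=\ell+2}^L\mathbf 1(w\in K(a_p))\equiv\sum_{p=\ell+2}^L\mathbf 1(w\in K(a'_p))\pmod2
\qquad\text{for all }w\in W.
\end{equation}
By~(O2) and~\eqref{eq:hard}, all cliques in~\eqref{eq:parity} are subsets of $W$. On each side they are pairwise disjoint. It follows that
\[
K(a_{\ell+2})\cup\cdots\cup K(a_L)=K(a'_{\ell+2})\cup\cdots\cup K(a'_L).
\]
So this union is the same throughout the group. It has at most $cL$ vertices and contains all components of the blocks $a_{\ell+2},\ldots,a_L$. Hence the group has at most $(cL)^{cL}$ members.
\end{proof}

\subsection{Total size}

\begin{corollary}\label{cor:lower}
If $\alpha(G)\leq2N^\eta$, then $g(T)\geq N^{(1-7\delta)cL}$.
\end{corollary}

\begin{proof}
Lemmata~\ref{lem:expand}, \ref{lem:many} and~\ref{lem:charge} give
\[
N^{(1-3\delta)cL}\leq3(h+1)\,N^{c+\delta cL}\,|\G|\cdot N^c(cL)^{cL}.
\]
Since $h=\Oc(\log N)$, we have $3(h+1)(cL)^{cL}\leq N$ for large $N$. Moreover, $2c+1\leq3\delta cL$ because $\delta L\geq1$. The bound follows.
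\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $c+L+1\leq3\delta cL$. So if $\chi(G)\leq N^\eta$, then Lemma~\ref{lem:upper} and~\eqref{eq:n} give $g(T)=\Oc(n^{3\delta})$, which is at most $n^\varepsilon$ for large $N$. If $\alpha(G)\leq2N^\eta$, then Corollary~\ref{cor:lower} and~\eqref{eq:n} give
\[
g(T)\geq n^{(1-7\delta)/(1+\delta)}\geq n^{1-8\delta}=n^{1-\varepsilon}.\qedhere
\]
\end{proof}

\section{Bounded number of parameters}\label{sec:bounded}

In this section we prove Theorem~\ref{thm:bounded}, with notation independent of the previous two sections. The idea is to store a vector of numbers as a tuple of unary chains. A single parameter, copied to the bottom of some of the chains, moves the vector along a line whose direction has entries $0$ and $1$. A grammar saves a factor by covering a grid of vectors with such lines, and we make the possible directions encode solutions of local constraints.

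A \emph{game} consists of a bipartite graph with sides $U,U'$ and edge set $E$, without isolated vertices, and a set of \emph{forbidden} pairs from $\Sigma\times\Sigma$ for every edge. It is \emph{satisfiable} if some labelling of the vertices by $\Sigma$ avoids all forbidden pairs. A tuple $e\in E^t$ has two \emph{ends} $v\in U^t$ and $v'\in(U')^t$, taken componentwise. A labelling of $U^t\cup(U')^t$ by $\Sigma^t$ \emph{satisfies} $e$ if it avoids the forbidden pairs in all $t$ components. The PCP theorem and the parallel repetition theorem give:

\begin{fact}[\cite{ALMSS,RazPar}]\label{fact:game}
There are a finite set $\Sigma$ and a constant $0<\theta<1$ for which it is $\NP$-hard to distinguish satisfiable games from games in which, for every $t$, no labelling satisfies more than a fraction $\theta^t$ of $E^t$.
\end{fact}

Fix such a game and an integer $M\geq2$. Let $t=\Theta(\log M)$ be the least integer with $\theta^t<1/(4M^2)$, and put $d=t|\Sigma|$. Constants in $\Oc(\cdot)$ may depend on $k$.

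\subsection{The tree}
We use coordinates from $I=\{0\}\cup([t]\times(U\cup U')\times\Sigma)$. For a tuple of vertices $v$ let
\[
I_v=\{0\}\cup\{(l,v_l,\sigma)\mid l\in[t],\ \sigma\in\Sigma\}.
\]
For $e\in E^t$ with ends $v,v'$ let $I_e=I_v\cup I_{v'}$. Thus $|I_v|=d+1$ and $|I_e|=2d+1$. Restrictions of a vector $p$ to these sets are written $p|_v$ and $p|_e$. Let $\Lambda_e$ consist of the following $\Oc(t)$ linear forms in $z\in\mathbb Z^{I_e}$:
\begin{itemize}
\item $z_\iota$ and $z_0-z_\iota$, for $\iota\in I_e$;
\item $\bigl(\sum_{\sigma\in\Sigma}z_{(l,x,\sigma)}\bigr)-z_0$, for $l\in[t]$ and $x\in\{v_l,v'_l\}$;
\item $z_{(l,v_l,\sigma)}+z_{(l,v'_l,\sigma')}$, for $l\in[t]$ and $(\sigma,\sigma')$ forbidden on $e_l$.
\end{itemize}
A \emph{direction} for $e$ is a non-zero vector $z$ on which all these forms have values in $\{0,1\}$. By the first group of forms, $z\in\{0,1\}^{I_e}$ and $z_0=1$. By the second, for every $l$ and $x\in\{v_l,v'_l\}$ some $\sigma$ has $z_{(l,x,\sigma)}=1$. We \emph{decode} a vector in $\{0,1\}^{I_v}$ to a label in $\Sigma^t$ by taking in each component the least such $\sigma$, or an arbitrary one if there is none. By the third group, the labels decoded from $z|_v$ and $z|_{v'}$ satisfy $e$.

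The terminals are a binary $f$, a unary $a$, constants $c_0,\ldots,c_{k-1}$, and the symbols $\mathsf b_{v,i}$ and $\mathsf r_{e,j}$ used below. A \emph{numeral} is a tree $\num x=a^x(c_0)$. The \emph{list} of trees $t_1,\ldots,t_p$ is $f(t_1,f(t_2,\ldots f(t_{p-1},t_p)\ldots))$. Let $\deg(v)$ be the number of tuples in $E^t$ with the end $v$, and put
\[
\omega_v=\deg(v)M^{d+1},\qquad P=|E|^tM^{2d+2}.
\]
For a number $\xi\geq0$ let $\tau_\xi$ be the sequence of $k-1$ \emph{tags} $a^\xi(c_1),\ldots,a^\xi(c_{k-1})$. The tags only serve to occupy $k-1$ parameters, and for $k=1$ they are absent. We define a tree $T_\xi$ from the bottom up.
\begin{itemize}
\item For $q\in[M]^{I_v}$ and $i\in[\omega_v]$, the \emph{cell} $(v,i,q)$ is $\mathsf b_{v,i}\bigl((\num{q_\iota})_{\iota\in I_v},\tau_\xi\bigr)$. Let $B_v(q)$ be the list of these cells over all $i$.
\item For $e\in E^t$ with ends $v,v'$, for $p\in[M]^{I_e}$ and $j\in[M]$, the \emph{row} $(e,j,p)$ is
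\[
\mathsf r_{e,j}\bigl((\num{M+\lambda(p)})_{\lambda\in\Lambda_e},\ B_v(p|_v),\ B_{v'}(p|_{v'}),\ \tau_\xi\bigr).
\]
Note that $0\leq M+\lambda(p)=\Oc(M)$. Let $R_e(p)$ be the list of these rows over all $j$.
\item $T_\xi$ is the list of all $R_e(p)$.
\end{itemize}
So $T_\xi$ contains $P$ rows and $\sum_v\omega_vM^{d+1}=2P$ different cells. Let $Y$ be the least power of two larger than $P$. The tree $T$ is a perfect binary tree of $f$'s whose leaves are replaced by $T_0,\ldots,T_{Y-1}$. Its size $n$ and the time needed to build it are $(|E|M)^{\Oc(t)}$. As $n\geq M^t$, all symbols have rank $\Oc(t)=\Oc(\sqrt{\log n})$.

\subsection{From a labelling to a grammar}

\begin{lemma}\label{lem:bupper}
If the game is satisfiable, then $g_k(T)=\Oc(t^2P/M)$.
\end{lemma}

\begin{proof}
Fix a satisfying labelling. Define $z\in\{0,1\}^I$ by $z_0=1$, and $z_{(l,x,\sigma)}=1$ if and only if $x$ has the label $\sigma$. Then $z|_e$ is a direction for every $e$. Let $J$ be one of the sets $I_v$, $I_e$, and write $z$ also for its restriction to $J$. Call $p\in[M]^J$ a \emph{base point} if $p-z\notin[M]^J$. A base point has a coordinate equal to $1$, so the base points form a fraction at most $|J|/M$ of $[M]^J$. Every point is a base point plus $xz$ for some $0\leq x<M$.

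Nonterminals for all the chains $a^x(y)$ with $x=\Oc(M)$ cost $\Oc(M)$ in total. The following nonterminals receive the tags through $k-1$ further parameters, which we omit from the notation.
\begin{itemize}
\item For each $v$ and each base point $q$ there is $B_{v,q}(y)$, which on the argument $\num x$ generates $B_v(q+xz)$. Its rule lists the cells, using $a^{q_\iota}(y)$ where $z_\iota=1$ and $a^{q_\iota}(c_0)$ elsewhere. It has size $\Oc(t\omega_v)$.
\item For each $e$ and each base point $p$ there is $R_{e,p}(y)$, which on the argument $\num x$ generates $R_e(p+xz)$. The numerals are treated in the same way, which is possible since $\lambda(z)\in\{0,1\}$. For an end $v$ write $p|_v=q+x'z$ with a base point $q$, and use $B_{v,q}(a^{x'}(y))$. The rule has size $\Oc(tM)$.
\item One nonterminal $F_0$ lists all $R_e(p)$ by calls of the previous ones, at cost $\Oc(P/M)$.
\end{itemize}
The total size so far is $\Oc(t^2P/M)$, and $F_0(\tau_\xi)$ generates $T_\xi$. Finally, the rules
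\[
F_{i+1}(y_1,\ldots,y_{k-1})\to f\bigl(F_i(y_1,\ldots,y_{k-1}),\ F_i(a^{2^i}(y_1),\ldots,a^{2^i}(y_{k-1}))\bigr),
\]
with the chains $a^{2^i}$ obtained by doubling, and $S\to F_{\log_2Y}(\tau_0)$ generate $T$ at an additional cost $\Oc(\log P)$.
\end{proof}

\subsection{From a grammar to a labelling}

\begin{lemma}\label{lem:blower}
If $g_k(T)\leq P/2$, then some labelling satisfies a fraction at least $1/(4M^2)$ of $E^t$.
\end{lemma}

\begin{proof}
Take a grammar of size $s\leq P/2$ for $T$ that uses only the parameters $y_1,\ldots,y_k$. A \emph{pattern} is the value of a subtree of a right-hand side whose root is a terminal. There are at most $s$ patterns. Induction over the nonterminals and their right-hand sides shows:
\begin{equation}\label{eq:patterns}
\parbox{0.82\textwidth}{every subtree with a terminal root, of $T$ or of a pattern, has the form $C[t_1,\ldots,t_k]$ for a pattern $C$ and trees $t_i$ that may contain parameters.}
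\end{equation}
Indeed, such a subtree of $\val(A(s_1,\ldots,s_p))$ either lies in some $\val(s_i)$ or arises by substitution from such a subtree of $\val(A)$.

We first dispose of the tags. If a pattern with a root $\mathsf b_{v,i}$ or $\mathsf r_{e,j}$ has a tag child without a parameter, then it has instances in at most one of the trees $T_\xi$. As $Y>s$, we can fix $\xi$ such that no pattern of this kind has an instance in $T_\xi$. From now on, cells and rows are those of $T_\xi$. If a cell or a row is an instance of a pattern $C$, then every tag child of $C$ contains a parameter. These $k-1$ parameters are different, since their values end with different constants. Their values are determined by $C$ and $\xi$, and they cannot occur in numerals. So $C$ has at most one other parameter, which we call \emph{free}. In particular, at most $M$ cells are instances of $C$: they are determined by the value of the free parameter, and hence by any one coordinate in which it occurs.

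For $q\in[M]^{I_v}$ let $\List(v,q)$ be the set of all $\zeta\in\{0,1\}^{I_v}$ with the following property: for every $i\in[\omega_v]$, the cell $(v,i,q)$ is an instance of a pattern that has a parameter in exactly those numeral children $\iota$ for which $\zeta_\iota=1$. Counting pairs of a pattern and a cell that is its instance gives
\begin{equation}\label{eq:lists}
\sum_{v,q}\omega_v\,|\List(v,q)|\leq sM\leq PM/2 .
\end{equation}
By~\eqref{eq:patterns} we can assign to each row a pattern of which it is an instance. Call a row \emph{shared} if its pattern is assigned to another row as well. At least $P-s\geq P/2$ rows are shared.

\begin{clm}\label{clm:direction}
If the row $(e,j,p)$ is shared, then there is a direction $z$ for $e$ such that $z|_v\in\List(v,p|_v)$ for both ends $v$ of $e$.
\end{clm}

Let $C$ be the pattern. The other row has the same root, so it is $(e,j,p')$ with $p'\neq p$. Some numeral child differs between the two rows. Hence $C$ has a free parameter $y$, and its values in the two rows are numerals $\num x$ and $\num{x+\Delta}$ with $\Delta\neq0$. Thus $y$ occurs only inside numerals. From the first row to the second, a numeral changes by $\Delta$ if it contains $y$ in $C$, and does not change otherwise. So $z=(p'-p)/\Delta$ is a direction for $e$.

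Let $v$ be an end of $e$ and $i\in[\omega_v]$. The subtree of $C$ with the root $\mathsf b_{v,i}$ contains $y$ in exactly those numeral children $\iota$ with $z_\iota=1$. By~\eqref{eq:patterns} it equals $C'[t_1,\ldots,t_k]$ for a pattern $C'$, and the cell $(v,i,p|_v)$ is an instance of $C'$. The only parameter that can occur in the numeral children of $C'$ is its free parameter. As $z_0=1$, it does occur there, and the tree substituted for it contains $y$. Therefore it occurs in exactly those numeral children with $z_\iota=1$. This proves the claim.

\smallskip
Choose $p\in[M]^I$ and $e\in E^t$ uniformly and independently, and let $v,v'$ be the ends of $e$. With probability at least $1/2$ some row $(e,j,p|_e)$ is shared. By~\eqref{eq:lists}, the expectation of $|\List(v,p|_v)|+|\List(v',p|_{v'})|$ is
\[
\sum_{v,q}\frac{\deg(v)}{|E|^tM^{d+1}}\,|\List(v,q)|=\frac1P\sum_{v,q}\omega_v\,|\List(v,q)|\leq\frac M2 .
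\]
By Markov's inequality the two lists together have at most $2M$ elements with probability at least $3/4$. So with probability at least $1/4$ both events occur, and then the product of the two list sizes is at most $M^2$.

Now label each tuple $v$ by decoding an independent, uniformly random element of $\List(v,p|_v)$, or arbitrarily if this list is empty. This labelling does not depend on $e$. By Claim~\ref{clm:direction} it satisfies $e$ with probability at least $1/(4M^2)$, so some outcome satisfies at least this fraction of $E^t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
By Lemmata~\ref{lem:bupper} and~\ref{lem:blower} and the choice of $t$, the two cases of Fact~\ref{fact:game} give $g_k(T)=\Oc(t^2P/M)$ and $g_k(T)>P/2$, respectively. The gap is $\Omega(M/\log^2M)$. For constant $M$ the reduction runs in polynomial time, which proves the first statement. For $M=|E|$ it runs in time $M^{\Oc(\log M)}$, and $\log n=\Oc(\log^2M)$. The gap is then $2^{\Omega(\sqrt{\log n})}$, which proves the second.
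\end{proof}

\section{Graph grammars}\label{sec:graph}

A \emph{hypergraph} has finitely many nodes and edges. Each edge has a label of some rank $k$ and a sequence of $k$ attached nodes, not necessarily distinct. The size of a hypergraph is the number of nodes and edges plus the total length of these sequences. Labelled directed graphs are the hypergraphs with edges of rank $2$ for arcs and of rank $1$ for node labels.

A \emph{straight-line hyperedge replacement grammar}, or graph grammar, has linearly ordered ranked nonterminals and a start nonterminal $S$ of rank $0$. The right-hand side of a nonterminal $A$ of rank $k$ is a hypergraph over terminals and smaller nonterminals, with a sequence of $k$ distinct \emph{external} nodes. Its other nodes are \emph{internal}. An edge labelled $A$ is replaced by a fresh copy of this hypergraph, whose $i$-th external node is identified with the $i$-th attached node of the edge. Exhaustive replacement in the right-hand side of $A$ gives the hypergraph $\val(A)$. The grammar generates $\val(S)$, up to isomorphism, and its size is the total size of the right-hand sides.

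Let $T$ be the tree from Section~\ref{sec:reduction}. The graph $H$ is obtained from $T$ by merging all leaves with the same label. So $H$ has two \emph{sinks}, labelled $\zero$ and $\one$. Every other node has one outgoing arc labelled \textsl{left}, one labelled \textsl{right}, and at most one incoming arc. Removing the sinks leaves a tree, so $H$ has treewidth at most $3$.

\begin{lemma}\label{lem:translate}
If $H$ has a graph grammar of size $s$, then $g(T)=\Oc(s^2)$.
\end{lemma}

\begin{proof}
We may assume that every nonterminal is used in the derivation of $H$. Each use of $A$ maps $\val(A)$ into $H$, injectively on edges, and all edges at the image of an internal node come from this use. So $\val(A)$ is acyclic, and each of its nodes has at most one outgoing arc with a given label. Each internal node either carries a constant, or has both outgoing arcs and at most one incoming arc. In the latter case we call it \emph{branching}.

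The root is the only node of $H$ without an incoming arc. So the nonterminals in whose value it is an internal node are used only once, and they form a chain starting with $S$. We create the root in the rule for $S$ instead, and pass it along this chain as an additional external node. The size remains $\Oc(s)$.

Suppose that the $i$-th external node of $\val(A)$ has an outgoing arc with the label $x$. Unfold $\val(A)$ into a tree, starting at the target of this arc and stopping at external nodes, where the $j$-th external node becomes the parameter $y_j$. We introduce a tree nonterminal $A_{i,x}$ for this tree, with exactly those parameters that occur in it.

To write its rule, define trees $\tau(v)$ for the nodes $v$ of the right-hand side of $A$, and $\tau(v,x)$ whenever $v$ has an outgoing $x$-arc in $\val(A)$.
\begin{itemize}
\item If $v$ is the $j$-th external node, $\tau(v)=y_j$. If $v$ is internal and carries a constant, $\tau(v)$ is this constant. If $v$ is branching, $\tau(v)=f(\tau(v,\textsl{left}),\tau(v,\textsl{right}))$.
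\item If the $x$-arc of $v$ belongs to the right-hand side and has the target $v'$, then $\tau(v,x)=\tau(v')$. Otherwise it comes from an edge with a nonterminal label $B$, attached to $v_1,\ldots,v_k$, and it starts in the $i$-th external node of $\val(B)$ for some $i$. Then $\tau(v,x)$ is $B_{i,x}$ with the argument $\tau(v_j)$ for each of its parameters $y_j$.
\end{itemize}
The recursion is well founded since $\val(A)$ is acyclic. The rule for $A_{i,x}$ has the right-hand side $\tau(v,x)$, where $v$ is the $i$-th external node. The start rule has the right-hand side $\tau(v)$, where $v$ is the root. By induction on $A$ these rules generate the stated trees, so the grammar generates $T$.

Each place at which the definition of some $\tau(v,x)$ uses $\tau(v')$ gives a different path in $\val(A)$ from $v$ to $v'$, with no node of the right-hand side in between. If $v'$ is branching, then so are all nodes of this path after $v$, and each has only one incoming arc. So there is at most one such place for $v'$. Consequently each $\tau(v,x)$ is written out at most once in the whole grammar. There are $\Oc(s)$ pairs $(v,x)$, and each contributes $\Oc(s)$ nodes of its own.
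\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
The graph $H$ has $\Theta(|T|)$ nodes. If $\alpha(G)\leq2N^\eta$, then $g(T)\geq|T|^{1-\varepsilon}$, and by Lemma~\ref{lem:translate} every graph grammar for $H$ has size $\Omega(|T|^{1/2-\varepsilon/2})$.

If $\chi(G)\leq N^\eta$, take the grammar from Lemma~\ref{lem:upper} and drop unused nonterminals. A nonterminal of rank $k$ becomes a graph nonterminal of rank $k+3$, with external nodes for the root, the two sinks and the $k$ parameters. In each right-hand side, identify the occurrences of each parameter and each constant with the corresponding external node. A node labelled $f$ gets two arcs. A node with a nonterminal label gets an edge attached to this node, the two sinks and its children. A new start rule creates the root and the labelled sinks. This graph grammar generates $H$ and has size $\Oc(|T|^{3\varepsilon/8})$. For large $N$ the two bounds give the theorem.
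\end{proof}

\section{Conclusions}

Allowing a tree grammar to copy its parameters changes the best polynomial-time approximation ratio for binary trees from $\Oc(\log n)$ to $n^{1-o(1)}$, unless $\Pt=\NP$. The following questions are not settled by our results.

\subsubsection*{Few parameters}
We have no algorithm matching Theorem~\ref{thm:bounded}. Is the ratio $n^{o(1)}$ achievable for every fixed $k$? The theorem also does not cover a compressor that is compared with $g_k(T)$ but may itself use more than $k$ parameters.

\subsubsection*{Graph grammars}
The exponent $1/2$ in Theorem~\ref{thm:graph} comes from the quadratic translation in Lemma~\ref{lem:translate}, and we do not know whether it is optimal. The small grammars in the proof attach an edge to the same node many times, and the two sinks have large degree. The cases of pairwise distinct attachments and of graphs of bounded degree remain open.

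\subsubsection*{Higher-order programs}
The tree of Section~\ref{sec:reduction} is always easy to compute from the small graph $G$. The lower bound uses the fact that a first-order grammar cannot inspect its arguments. A formalism that can evaluate Boolean circuits, such as the one of~\cite{KMSY}, calls for a different construction.

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:disperser} (dispersers of constant degree)}
A distribution has \emph{min-entropy} at least $x$ if no value has probability above $2^{-x}$. We use the somewhere condensers of Barak et al.~\cite{BKSSW} and Raz~\cite{RazExt}, in the form stated by Zuckerman~\cite{Zuckerman}.

\begin{fact}\label{fact:condenser}
For all $\delta,\beta\in(0,1)$ there are constants $\kappa>0$ and $D_0$ such that for every sufficiently large $b$ there is a map $\{0,1\}^b\to(\{0,1\}^{\ell})^{D_0}$ with $\ell\geq\kappa b$, computable uniformly in polynomial time, with the following property. The image of every distribution of min-entropy at least $\delta b$ is within statistical distance $2^{-\Omega(b)}$ of a convex combination of distributions, in each of which one of the $D_0$ components has min-entropy at least $(1-\beta)\ell$.
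\end{fact}

Take $\beta=\delta/3$, $c\geq1/\kappa$ and $b=cm$, so that $\ell\geq m$. Let $Q\subseteq\{0,1\}^b$ with $|Q|\geq2^{\delta b}$. Some component takes more than $2^{(1-\beta)\ell-2}$ values on $Q$. To see this, apply the map to the uniform distribution on $Q$, and consider the event that each component takes a value that it takes on $Q$. This event is certain. If all these sets of values had size at most $2^{(1-\beta)\ell-2}$, then Fact~\ref{fact:condenser} would bound its probability by $1/4+2^{-\Omega(b)}$. In particular, $Q=\{0,1\}^b$ shows that $\ell\leq2b$ for large $m$.

Cut every component into $p=\lfloor\ell/m\rfloor$ pieces of $m$ bits and discard the rest. Here $1\leq p\leq2c$ and $\ell\leq2pm$. For the component found above, the $p$ pieces jointly take at least
\[
2^{(1-\beta)\ell-2-(\ell-pm)}=2^{pm-\beta\ell-2}\geq2^{(1-2\beta)pm-2}
\]
values on $Q$. So one piece takes at least $2^{(1-2\beta)m-2}\geq N^{1-\delta}$ values, for large $m$.

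Let the maps $w_j$ be all pieces of all components, which gives~(D2), together with the $c$ projections $V^c\to V$, which gives~(D1). These are at most $2cD_0+c$ maps. By repeating one of them we reach a fixed power of two $D$. \qed

\end{document}
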